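# Bounded congestion prices in mean field smart charging, without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Séguret studied the optimal control of a population that switches between finitely many modes, where the mass in mode $i$ may not exceed a capacity $D_i(t)$. He obtained a measure-valued multiplier and a control of bounded variation in time. We prove that for constant or concave capacities there is a multiplier with a bounded density, apart from a terminal atom, and that the optimal control is Lipschitz in time and space. No transversality or independence condition is assumed, and the problem need not be strictly feasible. For analytic capacities, singularities are confined to a finite set determined by $D$ alone. For semiconcave capacities, the optimal fluxes are Lipschitz in time. We also prove that the minimizer is unique, and we give examples showing that the regularity statements are sharp.

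## 1. The problem and the results

### 1.1 The problem

Let $I=\{1,\dots,n\}$ with $n\ge2$, let $X\subset\mathbb R^d$ be compact, and let $m^0=(m_i^0)$ be a probability measure on $I\times X$. We assume throughout:

- $b_i\in C^1(\mathbb R^d;\mathbb R^d)$ is bounded with bounded derivative, and its flow $Y_i^t$ maps $X$ into $X$ for $t\ge0$.
- $c_i(t,x)$ is bounded, Borel, and Lipschitz in $x$ uniformly in $t$. The function $g_i(x)$ is Lipschitz.
- $L\in C^1([0,\infty))$ is increasing and strongly convex, has at most quadratic growth, and $L(0)=0$.
- $D_i:[0,T]\to(0,\infty)$ is continuous.

A *process* $(m,\alpha)$ consists of a weakly continuous curve $m(t)$ of probability measures on $I\times X$ and Borel rates $\alpha_{ij}\ge0$ in $L^2(m_i(t)\,dt)$, with $\alpha_{ii}=0$, such that in distributions

$$\partial_tm_i+\operatorname{div}(b_im_i)=\sum_j(E_{ji}-E_{ij}),\qquad E_{ij}:=\alpha_{ij}m_i,\qquad m(0)=m^0. \tag{1.1}$$

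We identify processes with the same $(m,E)$. Put $M_i(t)=m_i(t,X)$. For $S\subset I$, write $M_S=\sum_{i\in S}M_i$ and $D_S=\sum_{i\in S}D_i$. A process is *admissible* if $M_i\le D_i$ on $[0,T]$ for all $i$. The problem is to minimize, over admissible processes,

$$J(m,\alpha)=\sum_i\int_0^T\!\!\int\Big(c_i+\sum_jL(\alpha_{ij})\Big)\,dm_i(t)\,dt+\sum_i\int g_i\,dm_i(T).$$

Let $H(p)=\sup_{r\ge0}(pr-L(r))$, and let $\mathcal M$ be the set of $n$-tuples of finite nonnegative measures on $[0,T]$. For $\lambda\in\mathcal M$, let $\varphi=\varphi^\lambda$ be the solution of

$$\varphi_i(t,x)=g_i(Y_i^{T-t}x)+\lambda_i([t,T])+\int_t^T\Big[c_i-\sum_jH(\varphi_i-\varphi_j)\Big](\tau,Y_i^{\tau-t}x)\,d\tau. \tag{1.2}$$

This is the integral form of

$$-\partial_t\varphi_i-b_i\cdot\nabla\varphi_i+\sum_jH(\varphi_i-\varphi_j)=c_i+\lambda_i .$$

Set $\alpha^\lambda_{ij}=H'(\varphi_i-\varphi_j)$, and let $m^\lambda$ solve (1.1) with these rates. We call $\lambda$ a *multiplier* if $(m^\lambda,\alpha^\lambda)$ is admissible and $M_i^\lambda=D_i$ on $\operatorname{supp}\lambda_i$ for each $i$. In the setting of [S1], this means that $(\varphi^\lambda,\lambda,m^\lambda)$ is a weak solution of the optimality system (see [S1, Theorem 4.1]).

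### 1.2 Previous results

Séguret [S1, Theorem 2.1] treats $X=[0,1]$, with $b_i(0)=b_i(1)=0$ and $c,g\in C^1$. He assumes that doing nothing is strictly admissible:

$$M_i(0)<\min_{[0,T]}D_i\quad\text{for all }i. \tag{1.3}$$

He proves that minimizers exist and are characterized by multipliers. He also proves that $\alpha$ is bounded and Lipschitz in $x$, and that $m$ is Lipschitz in time. The multiplier is only a measure, so $\varphi$ and $\alpha$ may jump in time. Better time regularity is left open, and [S1, Remark 6.4] states that uniqueness of the minimizer cannot be expected. The companion paper [S2] concerns the limit of finite populations. I know of no stronger regularity result for this problem.

For related problems, bounded multipliers and Lipschitz controls are known under nondegeneracy conditions.

- In finite dimension, Hager [H] assumes linear independence of the active state and control constraints. Galbraith and Vinter [GV] weaken this to positive linear independence. Bonnans [B] treats constraints of higher order.
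- For diffusions with one constraint on the law, Daudin [D, Theorem 2.2] assumes a uniformly convex Hamiltonian and a transversality condition. Without transversality, his multiplier is a measure.
- Chaintron and Conforti [CC] treat McKean–Vlasov diffusions under a qualification condition that implies transversality.

These results do not apply here. Our Hamiltonian vanishes on a half-line, and all rates can vanish while capacity constraints are active. All the control constraints $\alpha_{ij}\ge0$ are then active too, so the independence conditions fail. This happens already for constant capacities (Example 7.1).

### 1.3 New results

We replace (1.3) by either of the following conditions.

**(S)** $M_i(0)<D_i(0)$ for all $i$, and $D_I>1$ on $[0,T]$.

**(F)** $D$ is Lipschitz, $M_i(0)\le D_i(0)$ for all $i$, and $D_I\ge1$ on $[0,T]$.

Condition (1.3) implies (S). The inequalities in (F) are necessary for an admissible process to exist.

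The letter $C$ denotes constants that depend only on $n,T,X,b,L$, on the sup norms and spatial Lipschitz constants of $c$ and $g$, on an upper bound for $\operatorname{Lip}D$, and on a lower bound for $\underline D:=\min_{i,t}D_i(t)$. They do not depend on the slack in (F). For measures, $\|\cdot\|$ is the total variation norm and $\|\cdot\|_{BL}$ is the norm dual to bounded Lipschitz functions.

**Theorem 1 (existence and uniqueness).** *Assume (S) or (F). There is exactly one minimizer $(m,\alpha)$. The control can be taken bounded and Lipschitz in $x$, uniformly in $t$. Every admissible $(m',\alpha')$ satisfies*

$$\sup_t\|m'(t)-m(t)\|+\sum_{i,j}\int_0^T\|E'_{ij}-E_{ij}\|\,dt\le C\sqrt{J(m',\alpha')-J(m,\alpha)}. \tag{1.4}$$

*If $D_I>1$ on $[0,T]$, a multiplier exists. For every multiplier $\lambda$, the minimizer is $(m^\lambda,\alpha^\lambda)$. If $D$ is not Lipschitz, the constant in (1.4) may depend on $D$ and $m^0$.*

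The main theorem uses two further conditions. Here $K\ge0$, and $U\subset(0,T)$ is open.

**(L)** $L'$ is locally Lipschitz on $[0,\infty)$.

**(C$_K$) on $U$.** For every nonempty $S\subset I$, we have $\ddot D_S\le K|\dot D_S|$ in distributions on $U\cap\{D_S<1\}$.

Concave capacities, and in particular constant ones, satisfy (C$_0$) on $(0,T)$.

**Theorem 2 (bounded multiplier).** *Assume (F) and (L).*

*(a) If (C$_K$) holds on $(0,T)$, there is a multiplier of the form*

$$\lambda_i=p_i(t)\,dt+q_i\,\delta_T,\qquad 0\le p_i\le C(1+K),\qquad 0\le q_i\le C .$$

*The function $\varphi^\lambda$ and the optimal control $\alpha^\lambda$ are Lipschitz on $[0,T]\times X$, with constant $C(1+K)$.*

*(b) If $D_I>1$ on $[0,T]$, there is a single multiplier $\lambda$ with the following property. Whenever (C$_K$) holds on an open set $U$, we have $\lambda_i\le C(1+K)\,dt$ on $U$ for all $i$.*

The next theorem needs neither (L) nor (C$_K$).

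**Theorem 3 (regular fluxes).** *Assume (F). Suppose that $\ddot D_i\le\nu$ for all $i$, where $\nu$ is a nonnegative Radon measure on $(0,T)$. Then, for all $t_1<t_2$ outside a null set, the minimizer satisfies*

$$\|E_{ij}(t_2)-E_{ij}(t_1)\|_{BL}\le C\big(t_2-t_1+\nu([t_1,t_2))\big). \tag{1.5}$$

*In particular, if the $D_i$ are semiconcave, then the $E_{ij}$ are Lipschitz in time and $M_i\in C^{1,1}([0,T])$.*

**Corollary 4.** *Assume (F), (L) and $D_I>1$, and let $D$ be real-analytic near $[0,T]$. Let $Z$ be the finite set of $t\in[0,T]$ such that, for some $S$, we have $D_S(t)\le1$ and $t$ is a critical point of $D_S$ that is not a local maximum. Then some multiplier satisfies*

$$\lambda_i\le C_D\big(1+\operatorname{dist}(t,Z)^{-1}\big)\,dt\quad\text{on }(0,T)\setminus Z,$$

*where $C_D$ also depends on $D$. In particular, its singular part consists of finitely many atoms.*

**Corollary 5.** *Assume (F) with semiconcave $D_i$. Let $X=[0,1]$, $b_i(0)=b_i(1)=0$, and $m_i^0\ge\rho\,dx$ for all $i$ and some $\rho>0$. Then the optimal control is $\frac12$-Hölder in time, uniformly in $x$. If also (L) holds and $L'(0)=0$, then the conclusion of Theorem 2(a) holds, with other constants.*

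Section 7 shows that the conclusion of Theorem 2(a) can fail for a quadratic polynomial capacity, and that (L) cannot be dropped. It also shows that the terminal atom, the linear dependence on $K$ and the exponent $\frac12$ cannot be improved. I do not claim that (C$_K$) is necessary for each individual capacity.

**Method.** We use convex duality, as in [S1]. The idea of examining the second derivative of a constraint at a contact time is standard, and is central in [D]. The new step is to apply it to the total mass of the modes with the largest multiplier densities. If these densities exceed all the others by a large amount, that mass has acceleration at least $K$ times its speed, however small the fluxes are. The terms of the wrong sign are absorbed by inequality (4.5), which expresses that if agents switch from $k$ to $i$ and from $i$ to $j$, they also switch from $k$ to $j$.

## 2. Duality

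Let $a=L'(0)\ge0$. Then $H=H'=0$ on $(-\infty,a]$, and $H'=(L')^{-1}$ on $[a,\infty)$. Choose $h$ so large that $L$ is $1/h$-strongly convex and $L'(r)\le h(1+r)$. Then $H\ge0$, the function $H'$ is nondecreasing and $h$-Lipschitz, and

$$p\le h(1+H'(p)),\qquad L(r)+H(p)-pr\ge\frac1{2h}|r-H'(p)|^2. \tag{2.1}$$

Both sides of the second inequality vanish at $r=H'(p)$.

Test (1.1) with $e^{-\kappa(t_2-t)}\zeta(Y_i^{t_2-t}x)$, where $\zeta\in C^1$ and $\kappa\ge0$. This gives Duhamel's formula:

$$m_i(t_2)=e^{-\kappa(t_2-t_1)}(Y_i^{t_2-t_1})_\#m_i(t_1)+\int_{t_1}^{t_2}e^{-\kappa(t_2-\tau)}(Y_i^{t_2-\tau})_\#\Big[\kappa m_i+\sum_j(E_{ji}-E_{ij})\Big](\tau)\,d\tau. \tag{2.2}$$

Conversely, (2.2) with $t_1=0$ implies (1.1). If $\alpha$ is bounded and $\kappa\ge\sum_j\alpha_{ij}$, the bracket is a bounded, positivity-preserving linear function of $m$. Picard iteration therefore produces a unique process with rates $\alpha$, and

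$$m_i(t_2)\ge e^{-\kappa(t_2-t_1)}(Y_i^{t_2-t_1})_\#m_i(t_1). \tag{2.3}$$

**Lemma 2.1.** *For $\lambda\in\mathcal M$, equation (1.2) has a unique bounded Borel solution. With $B=\|\nabla b\|_\infty$, it satisfies*

$$\operatorname{Lip}\varphi_i(t,\cdot)\le P:=e^{BT}(\operatorname{Lip}g+T\operatorname{Lip}_xc).$$

*Moreover, $\varphi_*(t):=\min_{i,x}\varphi_i(t,x)$ satisfies*

$$\varphi_*(t)\ge\varphi_*(t')-(t'-t)\|c\|_\infty\qquad(t\le t'). \tag{2.4}$$

*Proof.* Put $R(t)=\|g\|_\infty+(T-t)\|c\|_\infty+\sum_k\lambda_k([t,T])$. Replace $H$ by its tangent line beyond $2R(0)$, and set

$$\kappa=nH'(2R(0)),\qquad Q_i(y)=\kappa y_i-\sum_jH(y_i-y_j).$$

The partial derivatives of $Q_i$ are nonnegative and sum to $\kappa$, and $Q_i(0)=0$. Hence $Q_i$ is $\kappa$-Lipschitz for the maximum norm, and $\kappa\min y\le Q_i(y)\le\kappa\max y$. An integrating factor turns (1.2) into

$$\varphi_i(t,x)=e^{-\kappa(T-t)}g_i(Y_i^{T-t}x)+\int_{[t,T]}e^{-\kappa(\tau-t)}\lambda_i(d\tau)+\int_t^Te^{-\kappa(\tau-t)}[c_i+Q_i(\varphi)](\tau,Y_i^{\tau-t}x)\,d\tau .$$

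Picard iteration converges uniformly. By the properties of $Q_i$, it preserves the bounds

$$|\varphi(t,\cdot)|\le R(t),\qquad \operatorname{Lip}\varphi_i(t,\cdot)\le e^{B(T-t)}\big(\operatorname{Lip}g+(T-t)\operatorname{Lip}_xc\big).$$

The first bound shows that the modification of $H$ has no effect. Uniqueness follows from Gronwall's lemma.

Now run the same iteration on $[0,t']$, with terminal value $\varphi(t',\cdot)$ and with $\lambda$ restricted to $[0,t')$. Since $\lambda\ge0$, it preserves the lower bound $\varphi_*(t')-(t'-t)\|c\|_\infty$. This proves (2.4). ∎

For $t_1<t_2$, equation (1.2) gives

$$\varphi_i(t_1,x)=\varphi_i(t_2,Y_i^{t_2-t_1}x)+\lambda_i([t_1,t_2))+\int_{t_1}^{t_2}\Big[c_i-\sum_jH(\varphi_i-\varphi_j)\Big](\tau,Y_i^{\tau-t_1}x)\,d\tau. \tag{2.5}$$

Thus $t\mapsto\varphi(t,\cdot)$ is left-continuous and has right limits in the uniform norm.

Write $\langle u,m\rangle=\sum_i\int u_i\,dm_i$, and define

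$$\mathcal L_D(m,\alpha;\lambda)=J(m,\alpha)+\sum_i\int(M_i-D_i)\,d\lambda_i,\qquad W_D(\lambda)=\langle\varphi^\lambda(0),m^0\rangle-\sum_i\int D_i\,d\lambda_i .$$

**Lemma 2.2.** *Let $\lambda\in\mathcal M$, let $(m,\alpha)$ be any process, and put $\Delta=\mathcal L_D(m,\alpha;\lambda)-W_D(\lambda)$. Then $\Delta=0$ for the process $(m^\lambda,\alpha^\lambda)$, and in general*

$$\sum_{i,j}\int_0^T\!\!\int|\alpha_{ij}-\alpha_{ij}^\lambda|^2\,dm_i\,dt\le2h\Delta, \tag{2.6}$$

$$\sup_t\|m(t)-m^\lambda(t)\|+\sum_{i,j}\int_0^T\|E_{ij}-E^\lambda_{ij}\|\,dt\le\big(3+2nT\|\alpha^\lambda\|_\infty\big)\sqrt{2hnT\Delta}. \tag{2.7}$$

*Proof.* Fix $t_*\le T$, bounded Borel functions $G$ and $f$, and $\mu\in\mathcal M$. For $t\le t_*$ set

$$u_i(t,x)=G_i(Y_i^{t_*-t}x)+\mu_i([t,t_*])+\int_t^{t_*}f_i(\tau,Y_i^{\tau-t}x)\,d\tau .$$

Insert (2.2), with $\kappa=0$ and $t_1=0$, into each term on the left below. Fubini's theorem gives

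$$\langle G,m(t_*)\rangle+\int_0^{t_*}\langle f,m\rangle\,dt+\sum_i\int_{[0,t_*]}M_i\,d\mu_i=\langle u(0),m^0\rangle+\sum_{i,j}\int_0^{t_*}\!\!\int(u_j-u_i)\,dE_{ij}\,dt. \tag{2.8}$$

With $u=\varphi^\lambda$ and $t_*=T$, this becomes

$$\Delta=\sum_{i,j}\int_0^T\!\!\int\big[L(\alpha_{ij})+H(\varphi_i-\varphi_j)-\alpha_{ij}(\varphi_i-\varphi_j)\big]\,dm_i\,dt .$$

The first assertion and (2.6) follow from (2.1). By Cauchy–Schwarz,

$$e:=\sum_{i,j}\int_0^T\!\!\int|\alpha_{ij}-\alpha^\lambda_{ij}|\,dm_i\,dt\le\sqrt{2hnT\Delta}.$$

Next let $|G|\le1$ and $\mu=0$. Apply the iteration of Lemma 2.1 with $c=0$ and $Q_i(y)=\kappa y_i+\sum_j\alpha_{ij}^\lambda(y_j-y_i)$. It produces $u$ of the above form with $f_i=\sum_j\alpha^\lambda_{ij}(u_j-u_i)$ and $|u|\le1$. Subtracting the identities (2.8) for $m$ and for $m^\lambda$ gives

$$\langle G,m(t_*)-m^\lambda(t_*)\rangle=\sum_{i,j}\int_0^{t_*}\!\!\int(u_j-u_i)(\alpha_{ij}-\alpha^\lambda_{ij})\,dm_i\,dt\le2e .$$

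Hence $\sup_t\|m-m^\lambda\|\le2e$. Now (2.7) follows from $E_{ij}-E_{ij}^\lambda=(\alpha_{ij}-\alpha_{ij}^\lambda)m_i+\alpha_{ij}^\lambda(m_i-m_i^\lambda)$. ∎

In particular, $W_D(\lambda)$ is the minimum of $\mathcal L_D(\cdot\,;\lambda)$ over all processes. As an infimum of continuous affine functions, $W_D$ is weak-$*$ upper semicontinuous.

If $\lambda$ is a multiplier and $(m,\alpha)$ is admissible, then

$$0\le\Delta\le J(m,\alpha)-J(m^\lambda,\alpha^\lambda). \tag{2.9}$$

By (2.7), $(m^\lambda,\alpha^\lambda)$ is then the unique minimizer.

**Lemma 2.3.** *Every maximizer of $W_D$ on $\mathcal M$ is a multiplier. Under (S), a maximizer exists.*

*Proof.* Let $\lambda$ be a maximizer and let $\lambda'\in\mathcal M$. Let $(m^\varepsilon,\alpha^\varepsilon)$ be the process associated with $\lambda^\varepsilon=(1-\varepsilon)\lambda+\varepsilon\lambda'$. The numbers $G_\varepsilon=\sum_i\int(M_i^\varepsilon-D_i)\,d(\lambda_i'-\lambda_i)$ are bounded. Since $W_D(\lambda^\varepsilon)\le W_D(\lambda)$,

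$$0\le\mathcal L_D(m^\varepsilon,\alpha^\varepsilon;\lambda)-W_D(\lambda)\le-\varepsilon G_\varepsilon .$$

Hence $G_\varepsilon\le0$, and $M^\varepsilon\to M^\lambda$ uniformly by (2.7). In the limit,

$$\sum_i\int(M_i^\lambda-D_i)\,d(\lambda_i'-\lambda_i)\le0 .$$

Taking $\lambda'$ equal to $\lambda$ plus a Dirac mass gives admissibility. Taking $\lambda'=0$ then gives $M_i^\lambda=D_i$ on $\operatorname{supp}\lambda_i$.

Now assume (S). By approximating $D/D_I$, choose a $C^1$ curve $q$ of probability vectors with $0<q_i<D_i$. For large $R$, the curve

$$p(t)=e^{-Rt}M(0)+(1-e^{-Rt})q(t)$$

satisfies $p_i<D_i$ on $[0,T]$. Indeed, both $M_i(0)$ and $q_i(t)$ lie below $D_i(t)$ for small $t$, and $p$ is close to $q$ at the remaining times.

For large $\kappa$, the rates $\alpha_{ij}=\dot p_j+\kappa p_j$ ($i\ne j$) are nonnegative. They give $\dot M_j=\dot p_j+\kappa(p_j-M_j)$, so $M=p$. Evaluating $\mathcal L_D$ on this process gives

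$$W_D(\lambda)\le J(m,\alpha)-\varepsilon\sum_i\lambda_i([0,T])$$

for some $\varepsilon>0$. A maximizer exists by weak-$*$ compactness. ∎

Lemmas 2.1–2.3 and (2.9) prove Theorem 1 under (S).

## 3. Estimates independent of the slack

In Sections 3–5, $D$ is Lipschitz, $\lambda$ is any multiplier, and $(\varphi,m,\alpha)=(\varphi^\lambda,m^\lambda,\alpha^\lambda)$.

Put $F_{ij}(t)=E_{ij}(t,X)$. These functions are left-continuous and have right limits. We use the representative $\dot M_i=\sum_j(F_{ji}-F_{ij})$, which is the left derivative of $M_i$ at every $t>0$.

**Lemma 3.1.** *There is $\Omega\le C$ such that $|\varphi_i-\varphi_j|\le\Omega$ on $(0,T]\times X$. For $0<t_1<t_2\le T$ and $x,y\in X$,*

$$\big|\varphi_i(t_2,y)-\varphi_i(t_1,x)+\lambda_i([t_1,t_2))\big|\le C(t_2-t_1)+P|x-y|, \tag{3.1}$$

$$\|m_i(t_2)-m_i(t_1)\|_{BL}\le C(t_2-t_1). \tag{3.2}$$

*If $D_I\ge1+\eta$ with $\eta>0$, then $\lambda_i(\{T\})\le C$ and $\lambda_i((0,T))\le C(1+1/\eta)$.*

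*Proof.* Set

$$\omega=P\operatorname{diam}X,\qquad \xi_i(t)=\max_x\varphi_i(t,x)-\varphi_*(t),\qquad \Omega=\sup_{i,\;0<t\le T}\xi_i(t)<\infty .$$

First let $t>0$ belong to $\operatorname{supp}\lambda_i$. Then $M_i(t)=D_i(t)\ge\underline D$. Since $M_i\le D_i$ at earlier times, $\dot M_i(t)\ge-\operatorname{Lip}D$.

At time $t$ we have $\varphi_j-\varphi_i\le\Omega-\xi_i+\omega$ for every $j$. For an index $j$ at which $\varphi_*(t)$ is attained, we also have $\varphi_i-\varphi_j\ge\xi_i-2\omega$. Therefore

$$\underline D\,H'(\xi_i-2\omega)\le\sum_jF_{ij}\le\operatorname{Lip}D+\sum_jF_{ji}\le\operatorname{Lip}D+h(\Omega-\xi_i+\omega).$$

The first inequality in (2.1) gives

$$\xi_i(t)\le C+\vartheta\,\Omega,\qquad\vartheta=\frac{h^2}{h^2+\underline D}<1. \tag{3.3}$$

Now let $t>0$ be arbitrary, and let $t'$ be the first point of $\operatorname{supp}\lambda_i$ in $[t,T]$. By (2.4), (2.5) and $H\ge0$,

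$$\xi_i(t)\le\xi_i(t')+2T\|c\|_\infty .$$

If there is no such $t'$, the same argument gives $\xi_i(t)\le2\|g\|_\infty+2T\|c\|_\infty$. So (3.3) holds for all $t>0$, with a larger $C$. Hence $\Omega\le C/(1-\vartheta)$.

Estimates (3.1) and (3.2) now follow from (2.5) and (2.2).

Suppose $D_I\ge1+\eta$. At each time, some $j$ satisfies $D_j-M_j\ge\eta/n$. At time $T$ this gives $\lambda_j(\{T\})=0$, so $\lambda_i(\{T\})\le\Omega+2\|g\|_\infty$. Since $D_j-M_j$ is $C$-Lipschitz, $(0,T)$ can be split into at most $1+C/\eta$ intervals, on each of which some $\lambda_j$ vanishes. Subtracting (3.1) for $i$ and for $j$ bounds the $\lambda_i$-mass of each interval by $2\Omega+2CT$. ∎

Set $A=\max(1,H'(\Omega))$, so that $\alpha_{ij}\le A$ for $t>0$. Write

$$\delta_{ij}=(\lambda_i-\lambda_j)([t_1,t_2)).$$

By (3.1), there is $C_0\le C$ such that

$$\big|(\varphi_i-\varphi_j)(t_2,y)-(\varphi_i-\varphi_j)(t_1,x)+\delta_{ij}\big|\le C_0(t_2-t_1)\quad\text{if }|x-y|\le\|b\|_\infty(t_2-t_1). \tag{3.4}$$

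## 4. The bound on the multiplier

We use the Besicovitch differentiation theorem [AFP, Theorem 2.22]. If $\sigma$ is a nonnegative Radon measure on $(0,T)$ and $\mu=f\sigma$ with $f\in L^1_{loc}(\sigma)$, then for $\sigma$-a.e. $t_0$,

$$\frac{\mu([t_0-r,t_0+r])}{\sigma([t_0-r,t_0+r])}\to f(t_0)\qquad\text{as }r\downarrow0 .$$

When working near a point $t_0$, we write $t_1=t_0-r$ and $t_2=t_0+r$. We discard the countably many $r$ for which $t_1$ or $t_2$ is an atom of $\sigma$.

**Lemma 4.1.** *Let $t_0\in(0,T)$ and $M_S(t_0)=D_S(t_0)$. In every interval $(0,r_0)$, there is a set of positive measure of values $r$ for which*

$$\dot M_S(t_2)-\dot M_S(t_1)\le\dot D_S(t_2)-\dot D_S(t_1).$$

*Proof.* The Lipschitz function $f=D_S-M_S$ is nonnegative and vanishes at $t_0$. Hence, for small $r_0$,

$$\int_0^{r_0}\big(\dot f(t_0+r)-\dot f(t_0-r)\big)\,dr=f(t_0+r_0)+f(t_0-r_0)\ge0.\qquad∎$$

The next proposition is the main estimate. It assumes a strict form of (C$_K$) and applies to every multiplier.

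**Proposition 4.2.** *Assume (L) and $D_I>1$. Let $U\subset(0,T)$ be open and let $K\ge0$. Suppose that, for every nonempty $S$ and every $t_0\in U$ with $D_S(t_0)\le1$, there is $\varepsilon>0$ such that*

$$\ddot D_S\le K|\dot D_S|-\varepsilon\quad\text{in distributions near }t_0. \tag{4.1}$$

*Then $\lambda_i\le C(1+K)\,dt$ on $U$ for all $i$.*

*Proof.* Let $\gamma^{-1}=A\operatorname{Lip}(L'|_{[0,A]})$. Since $H'=(L')^{-1}\le A$ on $(a,\Omega)$, we have $H''\ge\gamma H'$ a.e. there. The same inequality is trivial below $a$. Therefore

$$H'(q)\ge e^{\gamma(q-p)}H'(p)\qquad(p\le q\le\Omega). \tag{4.2}$$

Put

$$\beta=K+2nA,\qquad\Gamma=C_0+\beta/\gamma .$$

Let $\sigma=dt+\sum_i\lambda_i$, and write $dt=\ell_0\sigma$ and $\lambda_i=\ell_i\sigma$. Fix $t_0\in U$ at which the differentiation theorem holds for all these densities, and evaluate them at $t_0$.

**Claim.** There is no nonempty proper subset $S\subset I$ such that $\ell_i>\ell_j+\Gamma\ell_0$ for all $i\in S$ and $j\notin S$.

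The claim implies the proposition. It says that, when $\ell_1,\dots,\ell_n$ are put in increasing order, consecutive values differ by at most $\Gamma\ell_0$. The smallest value is zero, because $D_I(t_0)>1$ forces some constraint to be inactive near $t_0$. Thus $\ell_i\le(n-1)\Gamma\ell_0$ holds $\sigma$-a.e. on $U$. This means $\lambda_i\le(n-1)\Gamma\,dt$ on $U$.

To prove the claim, suppose that such a set $S$ exists. From now on, $i\in S$ and $j\notin S$. Since $\ell_i>0$, we have $t_0\in\operatorname{supp}\lambda_i$. Hence $D_S(t_0)=M_S(t_0)\le1$, and (4.1) applies. Define the inflow and outflow of $S$ by

$$\Phi^+=\sum_{i\in S,\,j\notin S}F_{ji},\qquad\Phi^-=\sum_{i\in S,\,j\notin S}F_{ij},\qquad\text{so that}\quad\dot M_S=\Phi^+-\Phi^- .$$

*Step 1: the rates across the cut.* For small $r$ we have $\delta_{ij}\ge2\Gamma r$. By (3.4) and (4.2), whenever $|x-y|\le2r\|b\|_\infty$,

$$\alpha_{ji}(t_2,y)\ge e^{2\beta r}\alpha_{ji}(t_1,x),\qquad\alpha_{ij}(t_2,y)\le e^{-2\beta r}\alpha_{ij}(t_1,x). \tag{4.3}$$

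*Step 2: the inflow.* Combine the first inequality in (4.3) with (2.3), taking $\kappa=nA$. This gives

$$\Phi^+(t_2)\ge e^{2(\beta-nA)r}\,\Phi^+(t_1). \tag{4.4}$$

*Step 3: the outflow.* Integrate $\alpha_{ij}(t_2,\cdot)$ against (2.2) with $\kappa=0$, and discard the loss terms. By (4.3),

$$F_{ij}(t_2)\le e^{-2\beta r}F_{ij}(t_1)+\sum_{k\in I}\int_{t_1}^{t_2}\!\!\int\alpha_{ij}(t_2,Y_i^{t_2-\tau}x)\,\alpha_{ki}(\tau,x)\,m_k(\tau,dx)\,d\tau .$$

Letting $r\downarrow0$ in $\delta_{ij}\ge0$ gives $\lambda_i(\{t_0\})\ge\lambda_j(\{t_0\})$. So, for all $\tau\in[t_1,t_2]$,

$$(\lambda_i-\lambda_j)([\tau,t_2))\ge-\lambda_j\big([t_1,t_2)\setminus\{t_0\}\big),$$

and the right side tends to $0$ with $r$. Applying (3.4) between $\tau$ and $t_2$, we obtain

$$\alpha_{ij}(t_2,Y_i^{t_2-\tau}x)\le\alpha_{ij}(\tau,x)+o(1),$$

uniformly in $\tau$ and $x$.

If $\alpha_{ki}>0$ at some point, then $\varphi_k>\varphi_i$ there, and so $\alpha_{kj}\ge\alpha_{ij}$. Consequently, at every point,

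$$\alpha_{ki}\,\alpha_{ij}\le A\min(\alpha_{kj},\alpha_{ki}). \tag{4.5}$$

Use the bound $A\alpha_{kj}$ when $k\in S$, and the bound $A\alpha_{ki}$ when $k\notin S$. In both cases, integration against $m_k$ gives a flux across the cut. Summing over $i$ and $j$,

$$\Phi^-(t_2)\le e^{-2\beta r}\Phi^-(t_1)+nA\int_{t_1}^{t_2}(\Phi^++\Phi^-)\,d\tau+o(r). \tag{4.6}$$

*Step 4: continuity at $t_0$.* Letting $r\downarrow0$ in (4.4) and (4.6) gives

$$\Phi^+(t_0+)\ge\Phi^+(t_0-),\qquad\Phi^-(t_0+)\le\Phi^-(t_0-).$$

By (4.1), $D_S$ is semiconcave near $t_0$. Since $D_S-M_S$ has a minimum at $t_0$,

$$\dot M_S(t_0+)\le\dot D_S(t_0+)\le\dot D_S(t_0-)\le\dot M_S(t_0-).$$

As $\dot M_S=\Phi^+-\Phi^-$, all five inequalities are equalities. Thus $\Phi^+$ and $\Phi^-$ are continuous at $t_0$, and $\dot D_S(t_0\pm)=\Phi^+(t_0)-\Phi^-(t_0)$.

*Step 5: the contradiction.* Put $\Phi=\Phi^+(t_0)+\Phi^-(t_0)$. By (4.4), (4.6) and Step 4,

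$$\dot M_S(t_2)-\dot M_S(t_1)\ge2r(\beta-2nA)\Phi+o(r)=2rK\Phi+o(r).$$

By (4.1) and Step 4, for a.e. small $r$,

$$\dot D_S(t_2)-\dot D_S(t_1)\le2r(K\Phi-\varepsilon)+o(r).$$

These two inequalities contradict Lemma 4.1. The claim is proved. ∎

## 5. The bound on the fluxes

**Proposition 5.1.** *Suppose that $\ddot D_i\le\nu$ for all $i$, with $\nu$ as in Theorem 3, and put $\mu=dt+\nu$. For all $0<t_1<t_2<T$,*

$$\int|\alpha_{ij}(t_2,x)-\alpha_{ij}(t_1,x)|\,m_i(t_1,dx)\le C\mu([t_1,t_2)), \tag{5.1}$$

*and (1.5) holds.*

*Proof.* By (3.4), $\alpha_{ij}(t_2,x)$ differs from $H'\big((\varphi_i-\varphi_j)(t_1,x)-\delta_{ij}\big)$ by at most $C(t_2-t_1)$. Since $H'$ is nondecreasing and $h$-Lipschitz,

$$\alpha_{ij}(t_2,x)-\alpha_{ij}(t_1,x)=-w(x)\,\delta_{ij}+O(t_2-t_1),\qquad0\le w\le h .$$

All implied constants in this proof are at most $C$. Put $w_{ij}=\int w\,dm_i(t_1)\in[0,h]$, which depends on $t_1$ and $t_2$. By (3.2),

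$$F_{ij}(t_2)-F_{ij}(t_1)=-w_{ij}\delta_{ij}+O(t_2-t_1). \tag{5.2}$$

Since $\delta_{ij}$ does not depend on $x$, the left side of (5.1) is at most

$$w_{ij}|\delta_{ij}|+C(t_2-t_1)\le|F_{ij}(t_2)-F_{ij}(t_1)|+C(t_2-t_1).$$

It therefore suffices to prove $|dF_{ij}|\le C\mu$.

Let $\sigma=\mu+\sum_i\lambda_i$. By (5.2), $|dF_{ij}|\le C\sigma$. Write $\mu=\ell_0\sigma$, $\lambda_i=\ell_i\sigma$ and $dF_{ij}=f_{ij}\sigma$. Fix a point $t_0$ at which the differentiation theorem holds for these densities. We show that $|f_{pq}|+|f_{qp}|\le C\ell_0$ at $t_0$, for all $p,q\in I$.

If $\ell_p=\ell_q$, this follows by dividing (5.2) by $\sigma([t_1,t_2))$ and letting $r\downarrow0$.

If $\ell_p>\ell_q$, let $S=\{i\in I:\ell_i\ge\ell_p\}$. Then $M_S(t_0)=D_S(t_0)$, and for small $r$ we have $\delta_{ij}>0$ whenever $i\in S$ and $j\notin S$. By (5.2),

$$\dot M_S(t_2)-\dot M_S(t_1)=\sum_{i\in S,\,j\notin S}(w_{ij}+w_{ji})\,\delta_{ij}+O(r).$$

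By Lemma 4.1, the left side is at most $n\nu([t_1,t_2))$ along a sequence $r\downarrow0$. Every summand is nonnegative, so $(w_{pq}+w_{qp})\delta_{pq}\le C\mu([t_1,t_2))$ along this sequence. Insert this in (5.2), divide by $\sigma([t_1,t_2))$ and pass to the limit. This gives $|f_{pq}|+|f_{qp}|\le C\ell_0$.

This proves (5.1). Estimate (1.5) follows from (5.1) and (3.2), because $\alpha_{ij}$ is bounded and Lipschitz in $x$. ∎

## 6. Proofs of the theorems

Assume (F). For $k\ge1$, set

$$D_i^k=D_i+\chi_k,\qquad\chi_k(t)=2^{-k}\big(2-e^{k(t-T)}\big).$$

The functions $\chi_k$ are positive and decrease uniformly to $0$ as $k\to\infty$. They satisfy $0<|\dot\chi_k|\le1$ and $\ddot\chi_k=-k|\dot\chi_k|$.

Each $D^k$ satisfies (S), so it has a multiplier $\lambda^k$. Let $(m^k,\alpha^k)$ be the associated process. Since $M_i(0)<D_i^k(0)$, the measure $\lambda^k$ vanishes near $t=0$. The constants of Sections 3–5 are uniform in $k$. In particular, $\alpha^k$ and $\operatorname{Lip}_x\alpha^k$ are bounded by $C$.

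### Proof of Theorem 1 under (F)

The numbers $V_k=J(m^k,\alpha^k)$ are bounded. For $l\ge k$, the process $(m^l,\alpha^l)$ is admissible for $D^k$. So $V_k$ is nondecreasing and converges.

By (2.7) and (2.9), $m^k(t)$ converges in total variation, uniformly in $t$, to some $m(t)$. By (2.6) and (2.9), for $l\ge k$,

$$\sum_{i,j}\int_0^T\!\!\int|\alpha^l_{ij}-\alpha^k_{ij}|^2\,dm_i\,dt\le2h(V_l-V_k)+C\sup_t\|m(t)-m^l(t)\| .$$

Pass to a subsequence along which each $\alpha_{ij}^k$ converges $m_i(t)\,dt$-a.e., and define $\alpha=\limsup_k\alpha^k$ everywhere. Then $\alpha$ is Borel, bounded by $C$, and $C$-Lipschitz in $x$. By bounded convergence, $(m,\alpha)$ is a process, it is admissible for $D$, and $J(m,\alpha)=\lim V_k$. Moreover,

$$\|E^k_{ij}(t)-E_{ij}(t)\|\to0\quad\text{for a.e. }t. \tag{6.1}$$

Any process admissible for $D$ is admissible for $D^k$. Apply (2.7) and (2.9) to it with $\lambda^k$, and let $k\to\infty$. This proves that $(m,\alpha)$ is optimal and that (1.4) holds. Uniqueness follows.

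Next, **every weak-$*$ limit point $\lambda$ of $(\lambda^k)$ is a multiplier for $D$.** To see this, let $\lambda'\in\mathcal M$. Then

$$W_D(\lambda^k)\ge W_{D^k}(\lambda^k)=V_k\ge\mathcal L_{D^k}(m^k,\alpha^k;\lambda')\ge W_{D^k}(\lambda'),$$

and the last term tends to $W_D(\lambda')$. By upper semicontinuity, $\lambda$ maximizes $W_D$, and Lemma 2.3 applies.

If $D_I>1$, Lemma 3.1 bounds the masses of $\lambda^k$ uniformly, so a limit point exists. The statement about arbitrary multipliers was proved after (2.9). ∎

### Proof of Theorem 2

Suppose that $D$ satisfies (C$_K$) on $U$, and let $k>K$. If $S\ne\emptyset$, $t_0\in U$ and $D^k_S(t_0)\le1$, then $D_S(t_0)<1$. Hence, near $t_0$,

$$\ddot D_S^k\le K|\dot D_S|-k|S||\dot\chi_k|\le K|\dot D^k_S|-(k-K)|S||\dot\chi_k| .$$

So $D^k$ satisfies (4.1), and Proposition 4.2 gives

$$\lambda_i^k\le C(1+K)\,dt\quad\text{on }U,\qquad\text{for all }k>K .$$

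For (b), fix one limit point of $(\lambda^k)$. It inherits this inequality for every such pair $(U,K)$.

For (a), take $U=(0,T)$. With the bound on the terminal atom from Lemma 3.1, we obtain

$$\lambda_i^k\le C(1+K)\,dt+C\delta_T\quad\text{on }[0,T].$$

So a limit point exists even if $D_I=1$ somewhere, and it satisfies the same bound. By (3.1), $\varphi^\lambda$ is $C(1+K)$-Lipschitz on $(0,T]\times X$. It is continuous at $t=0$ because $\lambda$ has no atom there. The Lipschitz bound for $\alpha^\lambda$ follows because $H'$ is Lipschitz. ∎

### Proof of Theorem 3

Since $\chi_k$ is concave, $\ddot D_i^k\le\nu$. Apply Proposition 5.1 to $\lambda^k$ and pass to the limit using (6.1). For semiconcave capacities, take $\nu$ to be a multiple of $dt$ and use $\dot M_i=\sum_j(E_{ji}-E_{ij})(t,X)$. ∎

### Proof of Corollary 4

A nonconstant $D_S$ has finitely many critical points in $[0,T]$. It is concave near each local maximum. Near any other critical point $t_*$, it satisfies $|\ddot D_S|\le C_D|\dot D_S|/|t-t_*|$. Critical points with $D_S(t_*)>1$ lie outside the closure of $\{D_S<1\}$. Hence

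$$\ddot D_S\le C_D\big(1+\operatorname{dist}(t,Z)^{-1}\big)|\dot D_S|\quad\text{on }\{D_S<1\}\setminus Z .$$

Apply Theorem 2(b) on small intervals. ∎

### Proof of Corollary 5

Here constants may also depend on $\rho$ and on the semiconcavity constant. The flows are diffeomorphisms of $[0,1]$, so (2.3) gives $m_i^k(t)\ge C^{-1}dx$. By (5.1),

$$\|\alpha^k_{ij}(t_2)-\alpha^k_{ij}(t_1)\|_{L^1(0,1)}\le C(t_2-t_1). \tag{6.2}$$

A function $f$ on $[0,1]$ with $\|f\|_\infty+\operatorname{Lip}f\le C$ satisfies $\|f\|_\infty^2\le C\|f\|_{L^1}$. Thus the $\alpha^k$ are uniformly $\frac12$-Hölder in time, and so is $\alpha=\limsup_k\alpha^k$.

If $L'(0)=0$, then $\varphi^k_i-\varphi^k_j=L'(\alpha^k_{ij})-L'(\alpha^k_{ji})$. Under (L), estimates (6.2) and (3.4) give $|\lambda_i^k-\lambda_j^k|\le C\,dt$ on $(0,T)$. Near each time some $\lambda^k_j$ vanishes, so $\lambda_i^k\le C\,dt$ on $(0,T)$. Conclude as in Theorem 2(a). ∎

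## 7. Sharpness

In all examples $n=2$, $X=[0,1]$, $b=0$ and $c_2=g_2=0$. Unless stated otherwise, $D_2\equiv2$, which forces $\lambda_2=0$, and $L(r)=ar+r^2/2$, so that $H'(p)=(p-a)^+$. The function $\theta=\varphi_1-\varphi_2$ is determined by

$$\theta(t,x)=g_1(x)+(\lambda_1-\lambda_2)([t,T])+\int_t^T\big[c_1-H(\theta)+H(-\theta)\big](\tau,x)\,d\tau, \tag{7.1}$$

and the rates are $\alpha_{12}=H'(\theta)$ and $\alpha_{21}=H'(-\theta)$.

**Example 7.1 (constant capacities).** Take $T=2$, $M_1(0)=\frac12$ and

$$D_1\equiv1-\tfrac12e^{-1/2},\qquad c_1=-1-\tfrac12\big((1-t)^+\big)^2,\qquad g_1=-a-1 .$$

All the assumptions of [S1] hold. For $\lambda_1=\mathbf 1_{(1,2)}\,dt+\delta_2$, equation (7.1) gives $\theta=-a-(1-t)^+$. Thus $\alpha_{12}=0$ and $\alpha_{21}=(1-t)^+$. We have $M_1\le D_1$, with equality on $[1,2]$, so $\lambda$ is a multiplier.

The optimal control is Lipschitz but not $C^1$, and all rates vanish on the contact interval.

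If $a=0$, then $\theta=\alpha_{12}-\alpha_{21}$ is determined by the unique minimizer. So every multiplier has the terminal atom.

If $a=1$, then $\lambda_1=\frac12\delta_{3/2}+\frac32\delta_2$ is another multiplier. Indeed, it leaves $\theta$ unchanged on $[0,1]$ and keeps $\theta\in[-1,-\frac12]$ on $[1,2]$. So Theorem 2 cannot hold for *every* multiplier.

**Example 7.2 (the hypotheses of Theorem 2).** Let $\theta(t)$ be nonincreasing and left-continuous, with $|\theta|>a$ a.e. Set $g_1=\theta(T)$ and $c_1=-H(-\theta(T))$. Then (7.1) holds with the nonnegative measure

$$\lambda_1=-d\theta+\big[H(-\theta(T))-H(-\theta)+H(\theta)\big]\,dt .$$

Given $M_1(0)\in(0,1)$, define $D_1$ to be the resulting mass $M_1$. Then (F) holds and $\lambda$ is a multiplier. The minimizer is unique and $H'$ is injective on $(a,\infty)$, so every multiplier agrees with $\lambda$ on $(0,T)$. We make three choices.

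*(i) A forced atom with polynomial data.* Take $a=1$, $T=2$, $M_1(0)=\frac34$ and

$$\theta=1+\frac{2(1-t)}{2+(1-t)^2}\quad(t\le1),\qquad\theta=-1-\frac{2(t-1)}{2-(t-1)^2}\quad(t>1).$$

Then $D_1=\frac12+\frac14(t-1)^2$, $c_1=-2$ and $g_1=-3$. Every multiplier has an atom of mass $2$ at $t=1$. So smoothness of $D$ cannot replace (C$_K$), and the set $Z$ in Corollary 4 is needed.

*(ii) Linear dependence on $K$.* Take $a=0$, $T=1$, $M_1(0)=\frac12$ and $\theta=-1-\min(Kt,1)$, with $K\ge1$. From $\dot D_1=|\theta|(1-D_1)$ we get $\ddot D_1\le K\dot D_1$. The constant $C$ can be taken independent of $K$, while every multiplier satisfies $\lambda_1\ge K\,dt$ on $(0,1/K)$.

*(iii) Failure without (L).* Let $L'(r)=r+\mathfrak c(r)$, where $\mathfrak c$ is the Cantor function, extended by $1$ for $r\ge1$. Take $T=2$, $M_1(0)=\frac14$ and $\theta=-L'(1/(3-t))$. Then $D_1=(1+t)/4$ is affine, yet every multiplier has a nonzero singular continuous part.

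**Example 7.3 (the exponent $\frac12$).** Take $a=1$, $T=1$, $c=0$ and $m_1^0=m_2^0=\frac12dx$. Let $y$ solve

$$y(t,x)=\sqrt t-x+\frac12\int_0^t\big(y^+(\tau,x)\big)^2\,d\tau .$$

By comparison, $\sqrt t-x\le y\le2\sqrt t$ for $t\le1$. Also $y=\sqrt t-x$ when $x\ge\sqrt t$. The function $\theta=-1-y$ solves (7.1) with $g_1=-1-y(1,\cdot)\in C^1$ and $\lambda_1=dt/(2\sqrt t)$. The rates are $\alpha_{12}=0$ and $\alpha_{21}=y^+$.

Set $D_1=M_1$, so that $\lambda$ is a multiplier. The density of $m_2$ is $\varrho=\frac12\exp(-\int_0^ty^+d\tau)$, and

$$\dot D_1=\int_0^{\sqrt t}y\varrho\,dx,\qquad\ddot D_1=\int_0^{\sqrt t}\Big(\frac1{2\sqrt t}-\frac{y^2}2\Big)\varrho\,dx .$$

Hence $D_1\in C^2([0,1])$, and the first part of Corollary 5 applies. But $\alpha_{21}(t,0)\ge\sqrt t$ and $\alpha_{21}(0,0)=0$. Since $m_2$ has full support, no version of the optimal control has a Hölder exponent greater than $\frac12$.

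**Example 7.4 (no multiplier).** Take $a=1$, $c=g=0$, $M_1(0)=\frac12$ and

$$D_1=\tfrac12+\tfrac14e^{-1/t}\sin(1/t),\qquad D_2=1-D_1 .$$

These capacities are smooth and satisfy (F), and admissibility forces $M_1=D_1$. A multiplier would give a function $\theta(t)$ of bounded variation, with $\theta>1$ a.e. where $\dot D_1<0$ and $\theta<-1$ a.e. where $\dot D_1>0$. This is impossible, because $\dot D_1$ changes sign infinitely often.

So (F) alone does not guarantee a multiplier. Theorems 1 and 3 still give a unique minimizer, with bounded control and Lipschitz fluxes.
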